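\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Property}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rmk}{Remark}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\null\hfill\rule{5pt}{5pt}\par\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\ad}{a^{\dagger}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\begin{center}
{\LARGE\sffamily Well-bred vertex operators\\[.5ex]
from the number operator}\\[1.5em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ragoucy realized the quantum group of a unitary $R$-matrix inside the
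Zamolodchikov--Faddeev algebra, as a normal ordered series whose
coefficients obey a recursion. We give a short proof of this theorem.
The recursion is the expansion of a single linear equation involving the
number operator. Each of the two required exchange relations follows from
that equation by one use of the Yang--Baxter equation.

The same argument solves the recursion in closed form and gives the quantum
group relations.
\end{abstract}

\section{Introduction}

Our purpose is to simplify the proof of the main theorem of \cite{Rag}
(theorem 3.3 there). To a unitary solution $R$ of the Yang--Baxter equation
is attached a Zamolodchikov--Faddeev (ZF) algebra $\ca_R$ \cite{ZF}. The
theorem characterizes, by a recursion on its coefficients, the normal
ordered series $T$ which is \emph{well-bred}, that is, which is exchanged
with the oscillators through $R$. This series realizes the quantum group
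$\cu_R$. It extends a construction made for the Yangian in \cite{MRSZ}, and
it has been applied to boundaries and impurities in \cite{bound,MR}, which
refer to \cite{Rag} for the proof. We know of no other proof.

In \cite{Rag}, an oscillator is carried through the $n$-th term of the
series, the $n$ contractions are collected and reordered, and the resulting
equations are averaged over the symmetric group. For the converse one has
to undo the averaging, a step which is only indicated there. We observe
instead that the recursion is the single equation
\[
HT_\infty=\ad_0\,R_{\infty0}\,T_\infty\,a_0 ,
\]
where $H$ is the number operator. For a solution of this equation, the
defect of each exchange relation obeys a linear equation of the same kind,
which forbids it to have a lowest order term. The series is handled as a
whole, and each defect costs one contraction.

The pattern of the argument is classical: contract a system with the Euler
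vector field, solve by iteration, and show that the defect obeys a
homogeneous equation. One meets it in the Poincar\'e lemma and in Fedosov's
construction of flat sections \cite{Fed}. Here $H$ plays the part of the
Euler field. No result of \cite{Rag} is used.

Section \ref{s:def} fixes the notation, and section \ref{s:main} contains
the theorem and its proof. The quantum group symmetry is deduced in section
\ref{s:app}. In section \ref{s:fock} we check, for completeness, the
standard fact that a normal ordered series determines its symmetrized
coefficients. An example is given in section \ref{s:ex}, and section
\ref{s:concl} concludes.

\section{Definitions and preliminary properties}\label{s:def}

\subsection{The ZF algebra}

A label $j$ denotes a copy of $\CC^N$ together with a spectral parameter
$k_j$. The matrix $R_{12}=R_{12}(k_1,k_2)$ is subject to
\begin{equation}\label{YBE}
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},\qquad R_{12}R_{21}=\II .
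\end{equation}

\begin{defi}[ZF algebra]
The algebra $\ca_R$ is generated by the entries of a column $a(k)$ and of a
row $\ad(k)$, both of size $N$, with the relations
\begin{align}
a_1a_2&=R_{21}\,a_2a_1, \label{aa}\\
\ad_1\ad_2&=\ad_2\ad_1\,R_{21}, \label{cc}\\
a_1\ad_2&=\ad_2\,R_{12}\,a_1+\delta_{12}, \label{ac}
\end{align}
where $\delta_{12}=\delta(k_1-k_2)\sum_i e_i\otimes e_i^\dagger$.
\end{defi}

We use the formal calculus of \cite{Rag}. A label carried both by an $\ad$
and by an $a$ is dummy: its vector indices are summed and its spectral
parameter is integrated. The symbol $\delta$ replaces a dummy label by its
other label. A numerical matrix commutes with any object with which it
shares no label.

Series are formal in the number of annihilators. We write $X=O(m)$ when the
entries of $X$ are sums of words ending in at least $m$ annihilators. A
series is zero when it is $O(m)$ for every $m$. The class $O(m)$ is stable
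under left multiplication, and under multiplication by numerical matrices
on either side. Moreover $O(m)\,a=O(m+1)$, and $O(m+1)\,\ad=O(m)$ by
(\ref{ac}), so that all the products below make sense order by order.

\subsection{Vertex operators}

Let $\psi_{1\ldots n}$ be a function of $k_1,\ldots,k_n$ with values in
$(\CC^N)^{\otimes n}$, and set
$s_i\psi=R_{i+1,i}\,\psi_{1\ldots i+1,i\ldots n}$. By (\ref{YBE}), the $s_i$
obey the braid relations and $s_i^2=1$. They define an action of the
symmetric group $\cs_n$, of the form
$\sigma\psi=\cR_\sigma^{-1}\psi_{\sigma(1)\ldots\sigma(n)}$, where
$\cR_\sigma$ is a product of $R$-matrices. On matrices $M_{1\ldots n}$ the
group acts by conjugation, and we put
\[
\sigma\cdot M=\cR_\sigma^{-1}M_{\sigma(1)\ldots\sigma(n)}\cR_\sigma,
\qquad
\Sym M=\frac1{n!}\sum_{\sigma\in\cs_n}\sigma\cdot M .
\]
A matrix fixed by this action is called \emph{covariant}.

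Write $a_{1\ldots n}=a_1\cdots a_n$ and $\ad_{n\ldots1}=\ad_n\cdots\ad_1$.
Relations (\ref{aa}) and (\ref{cc}) give
$a_{\sigma(1)\ldots\sigma(n)}=\cR_\sigma a_{1\ldots n}$ and
$\ad_{\sigma(n)\ldots\sigma(1)}=\ad_{n\ldots1}\cR_\sigma^{-1}$. Hence
replacing $M$ by $\sigma\cdot M$ in $\ad_{n\ldots1}Ma_{1\ldots n}$ only
renames the dummy labels, and this term depends on $\Sym M$ alone.
Coefficients are compared by the usual rule
\begin{equation}\label{ident}
\sum_{n\ge0}\ad_{n\ldots1}M^{(n)}a_{1\ldots n}=0
\quad\Longleftrightarrow\quad
\Sym M^{(n)}=0\ \text{ for all } n .
\end{equation}
We have just seen the implication $\Leftarrow$. The other one, which is
implicit in \cite{Rag}, is proved in section \ref{s:fock}.

\begin{defi}[Well-bred vertex operators \cite{Rag}]
A vertex operator is a series
\begin{equation}\label{defT}
T=T_\infty=\sum_{n\ge0}\frac{(-1)^n}{n!}\,
\ad_{n\ldots1}\,T^{(n)}_{\infty1\ldots n}\,a_{1\ldots n},
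\qquad T^{(0)}_\infty=\II,
\end{equation}
where $\infty$ is an additional label, neither summed nor permuted. The
numerical matrices $T^{(n)}$ are taken covariant, which is no restriction
on $T$. One calls $T$ well-bred when
\begin{equation}\label{wb}
a_1T=R_{\infty1}\,T\,a_1
\qquad\text{and}\qquad
T\,\ad_1=\ad_1\,R_{\infty1}\,T .
\end{equation}
\end{defi}
By unitarity, the first relation also reads $Ta_1=R_{1\infty}a_1T$.

\subsection{The number operator}

Let $H=\ad_0a_0$. The defining relations give
\begin{equation}\label{Ha}
\begin{aligned}
a_1H&=\ad_0R_{10}a_1a_0+a_1=(H+1)\,a_1,\\
H\ad_1&=\ad_0\ad_1R_{01}a_0+\ad_1=\ad_1\,(H+1).
\end{aligned}
\end{equation}
In particular, $H$ commutes with every vertex operator.

\begin{lem}\label{vanish}
Let $X=O(m)$, and let $c$ be a real number with $m+c>0$. If
\[
X\,(H+c)=\ad_0\,A\,X\,B\,a_0
\]
for some numerical matrices $A$ and $B$, then $X=0$.
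\end{lem}
\prf
By (\ref{Ha}), $a_{1\ldots m}H=m\,a_{1\ldots m}+Ha_{1\ldots m}$. The
left-hand side is thus $(m+c)X+O(m+1)$, whereas the right-hand side is
$O(m+1)$. So $X=O(m+1)$, and one iterates.
\finprf

\section{Characterization of well-bred vertex operators}\label{s:main}

We write a permutation of $0,\ldots,n$ as the list of its values, and a hat
marks an omitted label. Set
\[
q_i=(i,0,\ldots,\hat\imath,\ldots,n),\qquad
\bar\sigma=(\sigma(1),\ldots,\sigma(n),\sigma(0)).
\]

\begin{theo}\label{main}
For a vertex operator $T$, the following are equivalent.
\begin{enumerate}
\item[(i)] $T$ is well-bred.
\item[(ii)] $HT=\ad_0\,R_{\infty0}\,T\,a_0$.
\item[(iii)] $T^{(1)}_{\infty0}=\II-R_{\infty0}$ and, for $n\ge1$,
\begin{equation}\label{rec}
\begin{aligned}
T^{(n+1)}_{\infty01\ldots n}={}&\frac1{n+1}\sum_{i=0}^n
\cR_{q_i}^{-1}\,T^{(n)}_{\infty q_i(1)\ldots q_i(n)}\,\cR_{q_i}\\
&-\frac1{(n+1)!}\sum_{\sigma\in\cs_{n+1}}
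\cR_{\bar\sigma}^{-1}\,R_{\infty\sigma(0)}\,
T^{(n)}_{\infty\sigma(1)\ldots\sigma(n)}\,\cR_{\bar\sigma}.
\end{aligned}
\end{equation}
\end{enumerate}
There is exactly one vertex operator with these properties.
\end{theo}
The equivalence of (i) and (iii) is the theorem of \cite{Rag}; see remark
\ref{printed} for the form printed there.

\medskip
\prf
\emph{(i)$\Rightarrow$(ii).} Multiply $a_0T=R_{\infty0}Ta_0$ on the left by
$\ad_0$.

\medskip\noindent
\emph{(ii)$\Rightarrow$(i).} Consider the two defects
\[
D=a_1T-R_{\infty1}Ta_1=O(1),\qquad
E=T\ad_1-\ad_1R_{\infty1}T=O(0).
\]
Using (\ref{Ha}), and then $TH=\ad_0R_{\infty0}Ta_0$, we find
\begin{align*}
DH&=a_1\,(TH)-R_{\infty1}Ta_1-R_{\infty1}\,(TH)\,a_1\\
&=\ad_0\,R_{10}R_{\infty0}\,a_1T\,a_0
 -\ad_0\,R_{\infty1}R_{\infty0}R_{10}\,Ta_1\,a_0\\
&=\ad_0\,R_{10}R_{\infty0}\,D\,a_0 .
\end{align*}
In the second line, the $\delta$ term of $a_1\ad_0$ has cancelled
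$R_{\infty1}Ta_1$, and we have used $a_0a_1=R_{10}a_1a_0$. The third line is
the Yang--Baxter equation for the labels $(\infty,1,0)$. Likewise,
\begin{align*}
E\,(H+1)&=(TH)\,\ad_1-\ad_1R_{\infty1}T-\ad_1R_{\infty1}\,(TH)\\
&=\ad_0\,R_{\infty0}\,T\ad_1\,R_{01}\,a_0
 -\ad_0\,\ad_1\,R_{01}R_{\infty1}R_{\infty0}\,T\,a_0\\
&=\ad_0\,R_{\infty0}\,E\,R_{01}\,a_0 .
\end{align*}
Here the $\delta$ term of $a_0\ad_1$ has cancelled $\ad_1R_{\infty1}T$, and
we have used $\ad_1\ad_0=\ad_0\ad_1R_{01}$, then the Yang--Baxter equation
for $(\infty,0,1)$. Lemma \ref{vanish} gives $D=0$ and $E=0$.

\medskip\noindent
\emph{(ii)$\Leftrightarrow$(iii).} By (\ref{Ha}),
$H\ad_{n\ldots1}=\ad_{n\ldots1}(n+\ad_0a_0)$. Inserting this in
(\ref{defT}) and renaming the dummy labels, we get
\begin{multline}\label{expand}
HT-\ad_0R_{\infty0}Ta_0\\
=\sum_{n\ge0}\frac{(-1)^n}{n!}\,\ad_{n\ldots0}
\Big\{T^{(n)}_{\infty1\ldots n}
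-R_{\infty n}T^{(n)}_{\infty0\ldots n-1}
-T^{(n+1)}_{\infty0\ldots n}\Big\}\,a_{0\ldots n}.
\end{multline}
By (\ref{ident}), condition (ii) therefore means
\begin{equation}\label{recsym}
T^{(n+1)}_{\infty0\ldots n}=\Sym\Big(T^{(n)}_{\infty1\ldots n}
-R_{\infty n}T^{(n)}_{\infty0\ldots n-1}\Big),\qquad n\ge0,
\end{equation}
the average being over $\cs_{n+1}$. This is (iii). Indeed, as $T^{(n)}$ is
covariant, $\sigma\cdot T^{(n)}_{\infty1\ldots n}$ depends only on
$i=\sigma(0)$, which gives the first sum in (\ref{rec}). The second sum is
the average of the second term, indexed by $\bar\sigma$.

Finally, (\ref{recsym}) defines one and only one sequence of covariant
matrices starting from $T^{(0)}=\II$.
\finprf

\begin{rmk}\label{printed}\rm
In \cite{Rag}, $\cR_{\bar\sigma}$ is denoted
$\cR^{01\ldots n}_{p_n\circ\sigma}$, and the first sum of (\ref{rec}) is
printed with $p_i=q_i^{-1}=(1,\ldots,i,0,i+1,\ldots,n)$ in place of $q_i$.
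The two recursions define the same operator. To see it, note that
(\ref{expand}) does not require covariance. If the coefficients are
generated by the printed recursion, each brace in (\ref{expand}) is killed
by $\Sym$, because $\Sym(\sigma\cdot M)=\Sym M$. The series then obeys (ii),
and so it is the unique well-bred vertex operator.

The printed formula is to be understood in this way, up to symmetrization
(compare remark 2 of \cite{Rag}), since its right-hand side need not be
covariant. For $N=1$, $n=2$ and $t_j=1-R_{\infty j}$, it equals
$t_0t_1t_2+\frac13t_0(t_2-t_1)$, while (\ref{rec}) gives $t_0t_1t_2$.
\end{rmk}

The recursion can now be solved.

\begin{coro}[Closed form]\label{closed}
The coefficients of the well-bred vertex operator are
$T^{(n)}=\Sym B^{(n)}$, where
\[
B^{(n)}_{\infty1\ldots n}=\sum_{j=0}^n(-1)^j\binom nj\,
R_{\infty n}R_{\infty,n-1}\cdots R_{\infty,n-j+1}
\]
and the term $j=0$ is $\II$.
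\end{coro}
\prf
Pascal's rule gives $B^{(n+1)}_{\infty0\ldots n}=B^{(n)}_{\infty1\ldots n}
-R_{\infty n}B^{(n)}_{\infty0\ldots n-1}$. For the series with coefficients
$B^{(n)}$, every brace in (\ref{expand}) is thus zero, and (ii) holds.
\finprf

For $n=2$ this gives
$\II-R_{\infty2}-R_{21}R_{\infty1}R_{12}+R_{\infty2}R_{\infty1}$, the value
found in \cite{Rag}.

\section{Application to integrable hierarchies}\label{s:app}

In \cite{Rag}, the quantum group relations are obtained by computing the
centre of $\ca_R$. Lemma \ref{vanish} makes this step unnecessary.

\begin{prop}[Quantum group symmetry]
The well-bred vertex operator obeys $R_{12}T_1T_2=T_2T_1R_{12}$, and it
commutes with the Hamiltonians $H^{(n)}=\ad_0\,k_0^n\,a_0$, $n\ge0$.
\end{prop}
\prf
Let $X=R_{12}T_1T_2-T_2T_1R_{12}$. Since $T=\II+O(1)$, we have $X=O(1)$.
From (\ref{wb}) and (\ref{YBE}),
\[
a_0X=\big(R_{12}R_{10}R_{20}\,T_1T_2-R_{20}R_{10}\,T_2T_1R_{12}\big)a_0
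=R_{20}R_{10}\,X\,a_0 .
\]
Hence $XH=HX=\ad_0R_{20}R_{10}Xa_0$, and $X=0$ by lemma \ref{vanish}.
The second claim follows as in \cite{Rag}:
$TH^{(n)}=\ad_0k_0^nR_{\infty0}Ta_0=H^{(n)}T$.
\finprf

\section{Fock space and identification of coefficients}\label{s:fock}

It remains to justify the implication $\Rightarrow$ in (\ref{ident}). We use
the Fock representation of \cite{LM}, recalled here without a scalar
product, so that (\ref{YBE}) is the only condition on $R$. For a scalar
$R$, a much more general uniqueness statement is proved in \cite{BC}.
Nothing below depends on sections \ref{s:main} and \ref{s:app}.

Let $P_n$ be the average of the action of $\cs_n$ on functions
$\psi_{1\ldots n}$, and let $\cf_n$ be its image, with $\cf_0=\CC$. The
decomposition of $\cs_{n+1}$ into cosets gives $(n+1)P_{n+1}=C_{n+1}P_n$,
where $C_1=1$ and $C_{n+1}=1+C_ns_n$. For $\psi\in\cf_n$ and
$\ad(f)=\int dk\,\ad(k)f(k)$, define
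\[
(a_0\psi)_{1\ldots n-1}=\psi_{1\ldots n-1,0},\qquad
\ad(f)\psi=(n+1)P_{n+1}(\psi_{1\ldots n}f_{n+1}),
\]
with $a_0\cf_0=0$. Relation (\ref{aa}) holds because $s_{n-1}\psi=\psi$, and
(\ref{cc}) because $P_{n+2}s_{n+1}=P_{n+2}$. Lastly,
\[
\ad(f)\psi=\psi_{1\ldots n}f_{n+1}
+C_n\big(R_{n+1,n}\,f_n\,\psi_{1\ldots n-1,n+1}\big),
\]
the last term being absent for $n=0$. Applying $a_0$ renames $n+1$ as $0$.
The first term then gives the $\delta$ term of (\ref{ac}), and the second
one gives the exchange term. Thus $\bigoplus_n\cf_n$ is a module over
$\ca_R$. Series act on it, since $O(n+1)$ annihilates $\cf_n$.

As they only occur under an integral, coefficients are identified when they
agree almost everywhere in $k_1,\ldots,k_n$.

\begin{prop}
If $\sum_n\ad_{n\ldots1}M^{(n)}a_{1\ldots n}=0$, then $\Sym M^{(n)}=0$ for
all $n$.
\end{prop}
\prf
By induction, assume that the terms of order less than $n$ vanish. Those of
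order greater than $n$ annihilate $\cf_n$. So, for all $\psi\in\cf_n$,
\[
0=\ad_{n\ldots1}M^{(n)}a_{1\ldots n}\,\psi
=n!\,P_n\big(M^{(n)}\psi\big)=n!\,\big(\Sym M^{(n)}\big)\psi .
\]
Near a point with distinct $k_1,\ldots,k_n$, the function $\psi$ can be
prescribed freely: apply $n!\,P_n$ to a function supported in a small
neighbourhood of that point. Hence $\Sym M^{(n)}=0$.
\finprf

\section{Example: the Yangian}\label{s:ex}

For the nonlinear Schr\"odinger equation, one has
\[
R_{\infty j}=\II+\frac{ig}{k_\infty-k_j+ig}\,x_j,
\qquad x_j=\mathsf{P}_{\infty j}-\II,
\]
where $\mathsf{P}$ is the flip. We expand corollary \ref{closed} in
$1/k_\infty$ and use $\sum_{j\ge l}(-1)^j\binom nj=(-1)^l\binom{n-1}{l-1}$.
The coefficient of $ig/k_\infty$ in $T$ is
\[
\sum_{n\ge1}\frac{(-1)^{n+1}}{n!}\,\ad_{n\ldots1}
\Big(\sum_{l=1}^n(-1)^{l-1}\binom{n-1}{l-1}\,x_{n+1-l}\Big)a_{1\ldots n}.
\]
Once the order of the labels is reversed, its traceless part gives the
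$sl(N)$ generators of \cite{MRSZ}. Corollary \ref{closed} thus extends the
binomial formula of that paper to all the generators and to every unitary
$R$-matrix.

\section{Conclusion}\label{s:concl}

For a vertex operator, the two exchange relations are equivalent to the one
equation $HT=\ad_0R_{\infty0}Ta_0$. The recursion of \cite{Rag} is the
expansion of this equation, and Pascal's rule solves it.

In the proof of theorem \ref{main}, the matrix $R_{\infty j}$ enters only
through the Yang--Baxter equation. The theorem and its corollary therefore
remain true when it is replaced, in (\ref{wb}) and afterwards, by any
numerical matrix $L_{\infty j}$ such that
$L_{\infty1}L_{\infty2}R_{12}=R_{12}L_{\infty2}L_{\infty1}$.

\end{document}
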